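# A Serre theorem for strict ∞-categories: finite models and Postnikov invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strict ∞-categories model all homotopy types, and some of these models, such as those of Eilenberg–Mac Lane spaces, are very small. We determine which simply connected Postnikov pieces have models of this kind. Let $C$ be a strict ∞-category with finitely many 1-cells and finitely many generators in each dimension. We prove that if the higher homotopy groups of $C$ are finitely generated and almost all zero, then its universal cover is a product of Eilenberg–Mac Lane spaces. No cell is assumed to be invertible. The same holds for augmented directed complexes of finite type with finitely many objects. In particular, the simply connected Postnikov pieces modelled by finite strict $n$-categories are exactly the products $\prod_{i\le n}K(\pi_i,i)$ with $\pi_i$ finite. The main tool is a nilpotence theorem, in the style of Quillen's theorem for finite groups, for all strict ∞-categories with finitely many 1-cells.

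## Introduction

### Strict ∞-groupoids and strict ∞-categories

Strict ∞-groupoids model few homotopy types: their universal covers are products of Eilenberg–Mac Lane spaces [BH, Sim, A1]. The standard example that escapes them is the 3-type of the sphere $S^2$.

There are two ways around this obstruction. One can weaken the axioms. This leads to Grothendieck's homotopy hypothesis, proved in the recent preprint [O1]. One can also keep the axioms strict and give up inverses, taking as homotopy type of a strict ∞-category $C$ that of its Street nerve $NC$.

The second way is the programme of Ara and Maltsiniotis, set out in the introduction of [AM1]. Its existence questions are now settled. Gagna [Ga] showed that strict $n$-categories, for $1\le n\le\infty$, model all homotopy types, and that Steiner's augmented directed complexes [St] do too. The Thomason model structure is constructed in all dimensions in [O2].

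### Small models

These theorems do not distinguish between values of $n$, since posets already model everything. The reason given in [AM1] for going to higher dimensions is that the models become simpler. The main example is $K(\pi,n)$. It is modelled by the $n$-category whose only non-trivial cells are the elements of $\pi$, placed in dimension $n$ [A2]. For $\pi=\mathbb Z$ the monoid $\mathbb N$ suffices.

This raises two questions. Are higher cells necessary for finite models? And do non-invertible cells give equally small models of spaces with non-trivial Postnikov invariants? We show that the answers are yes and no, respectively.

Call a strict ∞-category *finite* if it has finitely many cells in each dimension. Call it *quasi-finite* if it has finitely many 1-cells and finitely many generators in each dimension. Call an augmented directed complex $L$ *quasi-finite* if each $L_i$ is finitely generated and the associated ∞-category $\nu(L)$ has finitely many objects.

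**Theorem (5.2).** *Let $A$ be a simply connected space whose homotopy groups $\pi_i$ are finitely generated and almost all zero, and let $1\le n\le\infty$. The following are equivalent:*

- *(a) $A$ is the homotopy type of a quasi-finite strict $n$-category;*
- *(b) $A$ is the homotopy type of a quasi-finite augmented directed complex concentrated in degrees $\le n$;*
- *(c) $A$ is a retract of the universal cover of a component of a model of one of these two kinds;*
- *(d) $A\simeq\prod_{i\le n}K(\pi_i,i)$.*

*Moreover, $A$ is the homotopy type of a finite strict $n$-category if and only if (d) holds and the $\pi_i$ are finite.*

Thus the examples of [AM1] and their products are the only ones. The theorem has the following consequences.

- For $n\ge2$, the space $K(\mathbb Z/2,n)$ has a finite model of dimension $n$ and none of lower dimension. Finite $n$-categories therefore model strictly more as $n$ grows.
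- For $n\ge2$, the space $K(\mathbb Z,n)$ has no finite model in any dimension.
- The 3-type with $\pi_2=\pi_3=\mathbb Z/2$ and Postnikov invariant $Sq^2$ has no quasi-finite model.

For the 3-type of $S^2$ we prove more: every strict model has infinitely many 1-cells (5.4).

The proof rests on a statement that needs no hypothesis on the homotopy groups.

**Theorem (4.4, 4.7).** *Let $C$ be a strict ∞-category with finitely many 1-cells. There is a map $K\to NC$ with the following properties. The space $K$ has finitely many components. Each has a finite fundamental group, and a product of Eilenberg–Mac Lane spaces as universal cover. Every homogeneous cohomology class of $NC$ that vanishes on $K$ is nilpotent.*

### Earlier work

The first theorem extends two classical results. For strict groupoids it is the obstruction recalled above. For finite posets it is Serre's theorem that a simply connected, non-contractible finite complex has infinitely many non-zero homotopy groups [Se].

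After Miller's proof of the Sullivan conjecture [Mi], Serre's theorem was sharpened by McGibbon and Neisendorfer [MN]. It was then extended to spaces with suitably small cohomology [LS, DW, Gr] and to spaces of finite Lusternik–Schnirelmann category [FHLT]. Our hypotheses bear on a categorical model, whose nerve is in general infinite-dimensional. The second theorem is modelled on Quillen's detection theorem for finite groups [Q1].

We borrow two ideas. The use of Ramsey's theorem to find idempotents in long products is classical in the theory of finite semigroups; see [Si]. The atomicity of connected $p$-finite spaces is due to Lurie [Lu2], building on Lannes [La] and Morel [Mo]. We connect them through a covering theorem for classifying spaces (4.3), and through a computation of the space $K$ based on the Theorem A of [AM1].

### Contents of the article

Section 1 fixes terminology and proves Serre's theorem in the form that we generalize. Sections 2 and 3 contain preliminaries on Thomason equivalences and on $p$-profinite spaces. Section 4 constructs $K$ and states the covering theorem. Section 5 deduces the main results. Section 6 proves the covering theorem.

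## 1. Serre's theorem

**1.1.** Spaces are considered up to weak equivalence, and their limits, colimits and retracts are meant in the homotopical sense. We write $\tau_qX$ for the $q$-th Postnikov truncation and $X^\wedge_p$ for the $p$-completion.

A nilpotent connected space is *of finite type* if its homotopy groups are finitely generated. A *Postnikov piece* is a simply connected space of finite type whose homotopy groups are almost all zero.

A connected space is *split* if it is equivalent to $\prod_{i\ge1}K(\pi_i,i)$ with all $\pi_i$ abelian. A connected simplicial abelian group is split. A retract $A$ of a split space $\Gamma$ is split, because the composite
$$A\to\Gamma\simeq\textstyle\prod K(\pi_i\Gamma,i)\to\prod K(\pi_iA,i)$$
is an equivalence.

A *finite cover* of a space $X$ is a presentation of $X$ by a simplicial set that is the union of finitely many given simplicial subsets $U_\alpha$. Finite covers can be pulled back along any map, after replacing that map by a Kan fibration.

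**Theorem 1.2** (Serre; see [Se, MN]). *Let $X$ be a simply connected finite complex and $p$ a prime. If $\pi_iX\otimes\mathbb Z_p=0$ for almost all $i$, then $X^\wedge_p$ is contractible.*

*Proof, using Section 3.* For large $q$, the map $X\to\tau_qX$ is an isomorphism in mod $p$ cohomology. By Proposition 3.4, for every finite cover of $X$, the identity of the $p$-profinite completion of $X$ factors through the completion of a member of the cover. Triangulate $X$ and cover it by its closed simplices. ∎

We shall follow the same pattern, with virtually split spaces in place of the simplices. The difficulty is to find the cover.

**1.3.** From now on, ∞-categories and ∞-functors are small and strict, and we use the notation of [AM1]. The only weak structures used are $(\infty,1)$-categories, in the sense of [Lu1].

An ∞-category $C$ is *finitely generated in each dimension* if for each $i$ there is a finite set $E_i\subset C_i$ such that every $i$-cell is a composite of elements of $E_i$ and of units. It is *quasi-finite* if moreover $C_1$ is finite. Quasi-finite augmented directed complexes were defined in the introduction. No condition is put on their positivity monoids in positive degrees.

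## 2. Preliminaries on Thomason equivalences

**2.1.** An ∞-functor is a *Thomason equivalence* if its Street nerve is a weak equivalence. The functor $N$ commutes with products and filtered colimits.

Applying $N$ to the ∞-categories $\mathrm{Hom}_C(x,y)$ gives a simplicial category. We regard it as an $(\infty,1)$-category $\mathcal D(C)$. Its classifying space $|\mathcal D(C)|$ is the realization of $k\mapsto NS_kC$, where
$$S_kC=\coprod_{x_0,\dots,x_k}\mathrm{Hom}_C(x_0,x_1)\times\dots\times\mathrm{Hom}_C(x_{k-1},x_k).$$

**Theorem 2.2** (Ara–Maltsiniotis). *There is a natural zigzag of weak equivalences between $NC$ and $|\mathcal D(C)|$.*

*Proof.* See [AM2, Section 3]. ∎

**Theorem 2.3** (Ara–Maltsiniotis). *Let $u:C\to C'$ be an ∞-functor. If $y\backslash C\to y\backslash C'$ is a Thomason equivalence for every object $y$ of $C'$, then so is $u$.*

*Proof.* See [AM1, Theorem 5.2]. ∎

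By a *$C$-module* we mean a functor from $C$ to ∞-categories that is enriched for the cartesian product.

**Proposition 2.4.** *Let $u:C\to C'$ be an ∞-functor. Suppose that for every object $y$ of $C'$, the module $\mathrm{Hom}_{C'}(y,u-)$ is a retract of a module $\mathrm{Hom}_C(x,-)$, or a filtered colimit of such modules. Then $u$ is a Thomason equivalence.*

*Proof.* The formulas of [AM1, 4.1] describe $y\backslash C$ in terms of this module alone. They are functorial in the module and commute with filtered colimits. So $y\backslash C$ is a retract, or a filtered colimit, of slices $x\backslash C$. The nerves of $x\backslash C$ and $y\backslash C'$ are contractible, by [AM1, Proposition 4.6] and the dual of [AM1, Lemma 2.4]. Apply Theorem 2.3. ∎

**2.5.** Let $C^\natural$ be the following ∞-category. Its objects are the pairs $(x,\varepsilon)$, where $\varepsilon:x\to x$ is an idempotent 1-cell of $C$. The cells from $(x,\varepsilon)$ to $(y,\varepsilon')$ are the cells $a$ of $\mathrm{Hom}_C(x,y)$ such that $\varepsilon'*_0a*_0\varepsilon=a$.

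Idempotent 1-cells split in $C^\natural$, and every object is a retract of an object of the full sub-∞-category $C$. By Proposition 2.4, the inclusion $C\to C^\natural$ is a Thomason equivalence.

**2.6.** Suppose that a commutative monoid $M$ acts on each $\mathrm{Hom}_C(x,y)$ by ∞-functors, in such a way that
$$(ma)*_0b=m(a*_0b)=a*_0(mb).$$
Let $C[M^{-1}]$ have the same objects as $C$, and as cells of positive dimension the fractions $a/m$. Thus each Hom is replaced by its filtered colimit along the action of $M$, and
$$(a/m)*_0(b/m')=(a*_0b)/mm'.$$
By Proposition 2.4, the ∞-functor $C\to C[M^{-1}]$ is a Thomason equivalence.

**2.7.** Let $Q$ be a commutative monoid in ∞-categories, written additively. We identify cells with their iterated units. If $a$ and $b$ are $j$-composable with common boundary $c$, the interchange law gives
$$(a*_jb)+c=(a+c)*_j(c+b)=a+b.$$
The group completions $Q_i^{\rm gp}$ form an abelian group $Q^{\rm gp}$ in ∞-categories, with $a*_jb=a+b-s_j(a)$. The formula shows that $Q\to Q^{\rm gp}$ is an ∞-functor.

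Under Bourn's equivalence [Bo], $Q^{\rm gp}$ corresponds to the chain complex
$$\kappa(Q)_i=Q_i^{\rm gp}/Q_{i-1}^{\rm gp},\qquad d=t-s .$$
The abelianization of the $k$-th oriental is the normalized chain complex of $\Delta_k$. Hence $NQ^{\rm gp}$ is the simplicial abelian group associated with $\kappa(Q)$ by the Dold–Kan correspondence.

The next statement is a form of Quillen's theorem on simplicial commutative monoids [Q2].

**Proposition 2.8.** *If $Q$ has a single object, then $NQ\to NQ^{\rm gp}$ is a weak equivalence of simplicial monoids.*

*Proof.* Both monoids are connected, so it suffices to show that $BNQ\to BNQ^{\rm gp}$ is an equivalence. We prove this for every $Q$, with any number of objects.

By passing to a filtered colimit, we may assume that $Q$ is an $n$-category. We argue by induction on $n$. For $n=0$, apply 2.6 to the one-object category defined by the monoid $Q$.

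For $n>0$, Theorem 2.2 identifies $BNQ$ with the realization of $k\mapsto BNS_kQ$. Each $S_kQ$ is a commutative monoid in $(n-1)$-categories. It remains to see that $(S_kQ)^{\rm gp}=S_k(Q^{\rm gp})$.

This follows if group completion preserves fibre products $M\times_RM'$ of split surjections of commutative monoids. Inverting $R$ is a filtered colimit, so we may assume that $R$ is a group. Then $M=R\times M_0$ and $M'=R\times M_0'$, and the claim is clear. ∎

## 3. Recollections on $p$-profinite spaces

**3.1.** Fix a prime $p$. A space is *$p$-finite* if it has finitely many components, and its homotopy groups are finite $p$-groups, almost all trivial. Let $\mathcal P$ be the $(\infty,1)$-category of pro-objects in $p$-finite spaces. The completion functor $X\mapsto\widehat X$ from spaces to $\mathcal P$ preserves colimits.

We use the following facts; see [Lu3, §§2–3] and [Mo].

- (a) The functor of continuous mod $p$ cochains, from $\mathcal P^{\rm op}$ to $E_\infty$-algebras, is conservative and preserves limits and colimits. The spaces $X$ and $\widehat X$ have the same mod $p$ cohomology.
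- (b) The set $\pi_0\mathrm{Map}(*,Y)$ is the profinite set dual to the Boolean algebra defined by $H^0(Y;\mathbb F_p)$.
- (c) If $X$ is nilpotent of finite type, then $\mathrm{Map}(*,\widehat X)\simeq X^\wedge_p$.
- (d) For $A$ $p$-finite and $Y=(Y_\alpha)$, put $Y^A=(\mathrm{Map}(A,Y_\alpha))$. Then $H^*(Y^{B\mathbb Z/p})\cong TH^*(Y)$. Here $T$ is Lannes's functor, which is exact and commutes with suspension [La].

By (a), pushouts in $\mathcal P$ are stable under base change and commute with totalizations of cosimplicial objects.

**Theorem 3.2** (Lannes, Lurie). *If $A$ is a connected $p$-finite space, then $Y\mapsto Y^A$ preserves pushouts.*

*Proof.* See the lectures on atomicity in [Lu2]; we recall the argument.

For $A=B\mathbb Z/p$, use (d) and the Mayer–Vietoris sequence. The property is stable under finite products. The space $K(\mathbb Z/p,j+1)$ is the realization of $k\mapsto K(\mathbb Z/p,j)^k$, and totalizations commute with pushouts. So the property holds for all $K(\mathbb Z/p,j)$ with $j\ge1$.

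By base change, the property for $A$ is equivalent to the preservation of pushouts by the functor of sections $\mathcal P_{/A}\to\mathcal P$. Let $f:A\to A'$ have connected $p$-finite base and fibre, both with the property. The fibre functor $\mathcal P_{/A'}\to\mathcal P$ preserves pushouts, and it is conservative by the Serre spectral sequence. So $f_*:\mathcal P_{/A}\to\mathcal P_{/A'}$ preserves pushouts, and $A$ has the property. Conclude with a refined Postnikov tower. ∎

**3.3.** Say that a non-empty object $A$ of $\mathcal P$ is *indecomposable* if every map from $A$ to a pushout $Y\amalg_WY'$ factors, up to homotopy, through $Y$ or through $Y'$. In that case, for any finite cover $(U_\alpha)$ of a space $X$, every map $A\to\widehat X$ factors through some $\widehat U_\alpha$.

The point is indecomposable, by 3.1(b). By Theorem 3.2, so is every connected $p$-finite space.

**Proposition 3.4.** *If $A$ is a Postnikov piece, then $\widehat A$ is indecomposable.*

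*Proof.* Let $F$ be the fibre of the localization $A\to A[1/p]$. The fibre of $F\to A$ is $\Omega A[1/p]$, which is mod $p$ acyclic. Hence $\widehat F\simeq\widehat A$.

The space $F$ is connected, nilpotent and truncated. It is built by finitely many principal fibrations with fibres $K(\pi,j)$, where $j\ge1$ and $\pi$ is a countable abelian $p$-primary torsion group.

We claim that such a space is the colimit of a sequence of connected $p$-finite spaces. Suppose that $F'=\operatorname{colim}A'_k$ is one, and consider a map $F'\to K(\pi,j+1)$. Each $A'_k$ has a model with finite skeleta. We can therefore factor the restrictions compatibly through maps $A'_k\to K(\pi^{(k)},j+1)$, where $(\pi^{(k)})$ is an increasing sequence of finite subgroups with union $\pi$. The fibres of these maps form the required sequence for the next stage.

So $F=\operatorname{colim}A_k$ with $A_k$ connected and $p$-finite. By 3.1(b),
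$$\pi_0\mathrm{Map}(\widehat A,Y)=\pi_0\mathrm{Map}(*,\lim_kY^{A_k})=\lim_k\pi_0\mathrm{Map}(A_k,Y)$$
as profinite sets. Each $A_k$ is indecomposable, and an inverse limit of surjections of profinite sets is surjective. ∎

**Theorem 3.5** (Jackowski–McClure–Oliver). *Every finite group $G$ acts on a finite-dimensional, mod $p$ acyclic $G$-CW-complex whose isotropy groups are $p$-groups.*

*Proof.* See [JMO, Theorem 2.14]. ∎

**Proposition 3.6.** *Let $A$ be a Postnikov piece and $\Lambda$ a set. Let $\Gamma$ be a split space of finite type with an action of a finite group $G$. Then every map from $\widehat A$ to the completion of $\Lambda\times\Gamma_{hG}$ factors through $\widehat\Gamma$.*

*Proof.* Let $Z$ be a complex as in Theorem 3.5. The projection
$$\Lambda\times(\Gamma\times Z)_{hG}\to\Lambda\times\Gamma_{hG}$$
becomes an equivalence after completion. Filter $Z$ by its finitely many skeleta. At each step we take a pushout with a finite sum of spaces $\Lambda'\times\Gamma_{hP}$, where $\Lambda'$ is a set and $P$ is a $p$-subgroup of $G$. By Proposition 3.4, our map factors through the completion of one such space.

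The fibre of this completion over $BP$ is the completion of $\Lambda'\times\Gamma$. Indeed, the cohomology of this covering is cohomology with coefficients in the unipotent local system $\mathbb F_p[P]$, which completion does not change.

Since $A$ is simply connected, the map $\widehat A\to BP$ is null. So our map lifts to the completion of $\Lambda'\times\Gamma$. As $\Gamma$ is of finite type, the Künneth formula identifies this completion with $\widehat{\Lambda'}\times\widehat\Gamma$. Finally, $\widehat{\Lambda'}$ is a profinite set and $A$ is connected, so the first coordinate is constant. ∎

## 4. The core of a quasi-finite ∞-category

**4.1.** Let $D$ be a category and $e$ an object of $D$. A chain $y_0\to\dots\to y_r$ *has rank $e$* if:

- each arrow $y_i\to y_{i+1}$ factors through $e$;
- $1_e$ factors through the composite $f:y_0\to y_r$, that is, $1_e=vfu$ for some $u$ and $v$.

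We call $D$ *tame* if the following conditions hold.

- (i) $D$ has finitely many isomorphism classes of objects.
- (ii) Every endomorphism with a left or right inverse is invertible.
- (iii) For every $r$ there is an $m$ such that every chain $x_1\to\dots\to x_m$ has a subchain $y_0\to\dots\to y_r$ of rank $e$, for some $e$.

**Lemma 4.2.** *A finite category in which idempotents split is tame. So is a category with finitely many objects in which all endomorphisms are invertible.*

*Proof.* Only (iii) needs an argument, and we may assume $r\ge2$.

In the first case, colour each pair $i<j$ by the arrow $x_i\to x_j$. For large $m$, Ramsey's theorem gives a monochromatic set of $r+1$ indices. Its colour is an idempotent. Let $e$ split it.

In the second case, for large $m$ some object $e$ occurs $r+1$ times in the chain. ∎

For an $(\infty,1)$-category $\mathcal D$, we write $h\mathcal D$ for its homotopy category and $\mathcal D^\simeq$ for its maximal subgroupoid, regarded as a space. The following theorem is proved in Section 6.

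**Theorem 4.3** (Covering theorem). *Let $\mathcal D$ be a small $(\infty,1)$-category such that $h\mathcal D$ is tame. Let $E\to|\mathcal D|$ be a map whose fibres are $d$-truncated for some integer $d$. If it has a section over $\mathcal D^\simeq$, then it has a section over each member of some finite cover of $|\mathcal D|$.*

**Proposition 4.4.** *Let $C$ be an ∞-category with finitely many 1-cells, and put $\mathcal D=\mathcal D(C^\natural)$. Then $h\mathcal D$ is tame. Each component of $\mathcal D^\simeq$ has a finite fundamental group and a split universal cover $\Gamma$. Moreover:*

- *(a) if $C$ is quasi-finite, then $\Gamma$ is of finite type;*
- *(b) if $C$ is an $n$-category, then $\Gamma$ is $n$-truncated;*
- *(c) if $C$ is finite, then the homotopy groups of $\Gamma$ are finite.*

*Proof.* The ∞-category $C^\natural$ has finitely many 1-cells, so $h\mathcal D$ is finite. An idempotent of $h\mathcal D$ is the class of a 1-cell, hence also of an idempotent power of that 1-cell. It therefore splits, and $h\mathcal D$ is tame.

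For an object $x$, let $S$ be the connected component of $1_x$ in $\mathrm{Hom}_{C^\natural}(x,x)$. It is a monoid in ∞-categories. We write $\otimes$ for its product, $1$ for its unit, and $\circ$ for its composition along objects.

The component of $x$ in $\mathcal D^\simeq$ has the finite fundamental group $\mathrm{Aut}_{h\mathcal D}(x)$. Its universal cover is $\Gamma=BNS$. We simplify $S$ in three steps, and then prove the finiteness statements.

*Step 1: we may assume that the objects of $S$ form a finite group $G$.* Among the objects equivalent to $x$ in $\mathcal D$, choose one with the fewest 1-cells from itself to itself, and call it $x$.

Let $\varepsilon$ be an idempotent object of $S$. It splits through an object $y$. Since $\varepsilon$ becomes the identity in $h\mathcal D$, the object $y$ is equivalent to $x$ in $\mathcal D$. The 1-cells $y\to y$ correspond to the 1-cells $x\to x$ of the form $\varepsilon f\varepsilon$. By minimality, $1_x$ has this form, so $\varepsilon=1_x$. A finite monoid whose only idempotent is the unit is a group.

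*Step 2: inverting the arrows of $S$.* Let $M$ be the monoid of 1-cells $1\to1$ of $S$. By the Eckmann–Hilton argument it is commutative, and $\circ$ agrees with $\otimes$ on it. The group $G$ acts on $M$ by conjugation. Each element of $M$ divides the product of its conjugates, which lies in $M^G$.

Let $m\in M^G$, and let $a$ be a cell of $\mathrm{Hom}_S(g,g')$. Then
$$m\otimes a=a\circ(m\otimes g)=a\circ(g\otimes m)=a\otimes m .$$
Let $M^G$ act by $m\otimes-$, and put $S'=S[(M^G)^{-1}]$ as in 2.6. The displayed identity shows that $\otimes$ extends to $S'$. So $S\to S'$ is a morphism of monoids and a Thomason equivalence. In $S'$, every 1-cell $1\to1$ is invertible.

In fact every 1-cell $a$ of $S'$ is invertible. After tensoring with an object, we may assume that $a:1\to g$. Choose $k\ge1$ with $g^k=1$. Then $a^{\otimes k}:1\to1$ is invertible, and
$$a^{\otimes k}=(g\otimes a^{\otimes(k-1)})\circ a=(a\otimes g^{k-1})\circ a^{\otimes(k-1)} .$$
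Thus $a$ has a left inverse and $a\otimes g^{k-1}$ has a right inverse. Since $-\otimes g^{k-1}$ is an automorphism of $S'$, the cell $a$ is invertible.

*Step 3: reduction to one object.* As $S'$ is connected, we can choose isomorphisms $\theta_g:1\to g$ with $\theta_1$ the identity. Let $Q\subset S'$ be the full sub-∞-category on the object $1$. It is a submonoid, and it is commutative by the Eckmann–Hilton argument. Its inclusion is a Thomason equivalence, by Proposition 2.4.

By Proposition 2.8, we get $\Gamma\simeq BNQ^{\rm gp}$. So $\Gamma$ is split, and
$$\pi_{i+1}\Gamma=H_i(\kappa(Q)).$$

*Finiteness.* If $C$ is an $n$-category, then $Q$ is an $(n-1)$-category. If $C$ is finite, so is $Q$. This gives (b) and (c).

Suppose that $C$ is quasi-finite. The identity
$$a*_0b=(a*_0t_1b)*_1(s_1a*_0b)$$
shows that each Hom of $C$ is generated by the cells $f*_0a*_0f'$, with $a$ a generator and $f,f'$ 1-cells. So each Hom of $C$ is finitely generated in each dimension. This property passes to retracts and to components, hence to $S$.

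Conjugation by the $\theta_g$ defines an ∞-functor $\rho:S\to Q$. Every cell of $Q$ of positive dimension is a fraction $a/m$, and in $Q^{\rm gp}$ it equals $\rho(a)-\rho(m)$. In $\kappa(Q)$, composites become sums and units vanish. Hence $\kappa(Q)_i$ is generated by the images of the finitely many $i$-dimensional generators of $S$. This gives (a). ∎

**Proposition 4.5.** *Let $L$ be a quasi-finite augmented directed complex. There is a Thomason equivalence $\nu(L)\to C'$ such that $h\mathcal D(C')$ is tame and each component of $\mathcal D(C')^\simeq$ is split of finite type. If $\nu(L)$ is an $n$-category, these components are $n$-truncated.*

*Proof.* Recall from [AM1, 3.2] that the cells of $\nu(L)$ are tables $(x^\epsilon_k)$ of positive chains. Consider the tables satisfying the same conditions, except that both entries of degree 0 are zero. Under addition they form a commutative monoid $Q$ in ∞-categories, with a single object. The full sub-∞-category of $\nu(L)$ on any object is isomorphic to $Q$.

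Let $M=Q_1$ be the monoid of positive 1-cycles. It acts on each Hom of $\nu(L)$ by addition to both entries of degree 1, and the conditions of 2.6 hold. Put $C'=\nu(L)[M^{-1}]$.

In $C'$, every 1-cell from an object to itself is invertible. So $h\mathcal D(C')$ is tame, by Lemma 4.2. By 2.2, 2.6 and 2.8, each component of $\mathcal D(C')^\simeq$ is equivalent to
$$N(Q[M^{-1}])\simeq NQ\simeq NQ^{\rm gp}.$$
Each $Q_i$ is a submonoid of a finitely generated abelian group, so $\kappa(Q)$ is finitely generated in each degree. It vanishes above degree $n$ if $\nu(L)$ is an $n$-category. ∎

**4.6.** Let $C$ be an ∞-category with finitely many 1-cells, or let $C=\nu(L)$ with $L$ quasi-finite. Let $\mathcal D$ be the $(\infty,1)$-category given by 4.4 or 4.5, respectively. We call $K(C)=\mathcal D^\simeq$ the *core* of $C$. It has finitely many components. It comes with a map $K(C)\to|\mathcal D|\simeq NC$, to which Theorem 4.3 applies.

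**Theorem 4.7.** *Let $C$ be as in 4.6, and let $R$ be a ring. Every class $u\in H^j(NC;R)$ that vanishes on $K(C)$ is nilpotent.*

*Proof.* Apply Theorem 4.3 to the map $E\to NC$, where $E$ is the fibre of $u:NC\to K(R,j)$. We find that $u$ vanishes on each member of a finite cover. If the cover has $l$ members, then $u^l=0$. ∎

For instance, if $C$ is finite, every rational class of positive degree is nilpotent. So neither $\Omega S^3$ nor the classifying space of a compact Lie group of positive dimension has a finite model.

## 5. The ∞-categorical Serre theorem

**Theorem 5.1.** *Let $C$ be a quasi-finite ∞-category, or let $C=\nu(L)$ with $L$ quasi-finite. Let $A$ be a simply connected space of finite type that is a retract of the universal cover of a component of $NC$. Let $p$ be a prime such that $\pi_iA\otimes\mathbb Z_p=0$ for almost all $i$. Then:*

- *(a) $A^\wedge_p$ is split;*
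- *(b) if $C$ is an $n$-category, then $\pi_iA\otimes\mathbb Z_p=0$ for $i>n$;*
- *(c) if $C$ is finite, then all the groups $\pi_iA\otimes\mathbb Z_p$ are finite.*

*Proof.* Let $X$ be the component in question, and let $K$ be the part of $K(C)$ lying over it. When $C$ is finite, we use the core given by 4.4. Let
$$A\xrightarrow{\,i\,}\widetilde X\xrightarrow{\,r\,}A$$
be the retraction diagram. Choose $q\ge2$ such that $\widehat A\to\widehat{\tau_qA}$ is an equivalence. Then $\widehat A$ is the completion of a Postnikov piece.

The map $X\times_{\tau_qX}\tau_qK\to X$ has $q$-truncated fibres and a section over $K$. By Theorem 4.3, there is a finite cover $(U_\alpha)$ of $X$ such that each map $U_\alpha\to\tau_qX$ lifts to $\tau_qK$.

Pull this cover back along $A\to\widetilde X\to X$ to a finite cover $(V_\alpha)$ of $A$. Each map $V_\alpha\to\tau_q\widetilde X$ then lifts to
$$K'=\tau_qK\times_{\tau_qX}\tau_q\widetilde X .$$
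Composing with $\tau_qr$, we see that $V_\alpha\to A\to\tau_qA$ factors through $K'$.

By Proposition 3.4, the identity of $\widehat A$ factors through the canonical map $\widehat V_\alpha\to\widehat A$ for some $\alpha$. Hence $\widehat A$ is a retract of $\widehat{K'}$.

The map $K'\to\tau_qK$ is a principal covering, so all its components over a given component of $\tau_qK$ are equivalent. By 4.4 and 4.5, each of them has a finite Galois cover $\Gamma$ that is split of finite type. The homotopy groups of $\Gamma$ in degrees $\ge2$ are those of a component of $\tau_qK$. Thus $K'$ is a finite sum of spaces $\Lambda\times\Gamma_{hG}$, with $\Lambda$ a set and $G$ finite.

By Propositions 3.4 and 3.6, $\widehat A$ is a retract of one of the $\widehat\Gamma$. By 3.1(c), $A^\wedge_p$ is a retract of
$$\Gamma^\wedge_p\simeq\textstyle\prod_iK(\pi_i\Gamma\otimes\mathbb Z_p,i).$$
This proves (a). Assertions (b) and (c) follow from the corresponding properties of $\Gamma$ in 4.4 and 4.5. ∎

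**Theorem 5.2.** *Let $A$ be a Postnikov piece with homotopy groups $\pi_i$, and let $1\le n\le\infty$. Conditions (a)–(d) of the introduction are equivalent. Moreover, $A$ is the homotopy type of a finite $n$-category if and only if (d) holds and the $\pi_i$ are finite.*

*Proof.* Clearly (a) and (b) each imply (c).

Assume (c). Theorem 5.1 applies at every prime, so $\pi_i=0$ for $i>n$. The $i$-th Postnikov invariant of $A$ lies in the finitely generated group $H=H^{i+1}(\tau_{i-1}A;\pi_i)$. Its image in $H\otimes\mathbb Z_p$ is the corresponding invariant of $A^\wedge_p$, which is zero. As this holds for all $p$, the invariant is zero. This proves (d). If the model is finite, the $\pi_i$ are finite by 5.1(c).

Assume (d). Define $L$ by $L_0=\mathbb Z$, $L_0^*=\mathbb N$, and $L_i=L_i^*=\pi_i$ for $i>0$, with zero differential and the identity as augmentation. Then $L$ and $\nu(L)$ are quasi-finite, and $\nu(L)$ is finite if the $\pi_i$ are. Its nerve is $\prod K(\pi_i,i)$, by 2.7. ∎

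**Corollary 5.3.** *Let $C$ be a connected finite $n$-category with finite fundamental group, and $p$ a prime. Suppose that $\pi_j(NC)\otimes\mathbb Z_p$ is non-zero for some $j>n$, or is infinite for some $j\ge2$. Then $\pi_i(NC)\otimes\mathbb Z_p\ne0$ for infinitely many $i$.*

*Proof.* The universal cover of $NC$ has finitely many simplices in each degree, so it is of finite type. Apply Theorem 5.1 to it. ∎

For the standard example, no hypothesis on the higher cells is needed.

**Proposition 5.4.** *If $NC\simeq\tau_3S^2$, then $C$ has infinitely many 1-cells.*

*Proof.* Suppose not, and put $A=NC$. Let $u$ generate $H^2(A;\mathbb Z)$, and let $\Gamma$ be the universal cover of a component of $K(C)$.

Composition with the Hopf map, from $\pi_2$ to $\pi_3$, is zero for the split space $\Gamma$. For $A$ it is $k\mapsto k^2$. So $\pi_2\Gamma\to\pi_2A$ is zero, and $u$ vanishes on $\Gamma$.

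By transfer, $ku$ vanishes on $K(C)$ for some integer $k>0$. By Theorem 4.3, it vanishes on each member $U_\alpha$ of a finite cover of $A$.

Choose a prime $p$ not dividing $k$. By Proposition 3.4, one of the maps $H^*(A;\mathbb F_p)\to H^*(U_\alpha;\mathbb F_p)$ is injective. Hence $u$ is zero modulo $p$, which is false. ∎

**Remark 5.5.** The finiteness of $C_1$ is used in an essential way in 4.4. We do not know whether Theorem 5.2 extends to the ∞-categories freely generated by finite polygraphs whose 1-generators form oriented cycles.

## 6. The finite cover

**6.1.** In this section we prove Theorem 4.3. Fix $\mathcal D$ and $E\to X=|\mathcal D|$ as in its statement. Choose $q\ge0$ such that the fibres of $E$ are $(q-1)$-truncated.

We regard $\mathbf\Delta$ as the category of non-empty finite linear orders, and write $\star$ for concatenation. For $m\ge1$, let $\mathcal J_m$ be the $(\infty,1)$-category of elements of the presheaf of spaces
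$$(I_1,\dots,I_m)\mapsto\mathrm{Map}(I_1\star\dots\star I_m,\mathcal D)$$
on $\mathbf\Delta^m$. An object of $\mathcal J_m$ is a chain $x$ in $\mathcal D$ cut into $m$ non-empty *windows*. A morphism $x\to x'$ exhibits $x$ as a restriction of $x'$ along maps of the windows.

The classifying space of $\mathcal J=\mathcal J_1$ is $X$. That of its full subcategory of chains of equivalences is $\mathcal D^\simeq$.

Concatenation defines a functor $\mathcal J_m\to\mathcal J$. Deleting some of the windows defines functors $\mathcal J_m\to\mathcal J_{m'}$, which commute with concatenation up to a natural transformation. On classifying spaces they are therefore maps over $X$.

Deleting the last window is a cartesian fibration $\mathcal J_m\to\mathcal J_{m-1}$. Its fibre over $x$ is the category of chains in the slice of $\mathcal D$ under the last object of $x$. This slice has an initial object, so the fibre is weakly contractible. By induction, $|\mathcal J_m|\to X$ is an equivalence. This is the décalage argument also used in [AM1, 5.4].

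**6.2.** We number the windows of $\mathcal J_{q+2}$ as $I_0,\dots,I_{q+1}$. For an object $e$ of $\mathcal D$, let $\mathcal L_e\subset\mathcal J_{q+2}$ be the full subcategory of chains $x$ satisfying the following conditions in $h\mathcal D$:

1. for $0\le t\le q$, the arrow $x(\max I_t)\to x(\min I_{t+1})$ factors through $e$;
2. the identity of $e$ factors through $x(\max I_0)\to x(\min I_{q+1})$.

**Lemma 6.3.** *The map $E\to X$ has a section over $|\mathcal L_e|$.*

*Proof.* For $x$ in $\mathcal L_e$ and $0\le t\le q$, let $Z_t(x)$ be the space of factorizations of $x(\max I_t)\to x(\min I_{t+1})$ through an object equivalent to $e$. It is non-empty by condition 1, but it need not be contractible. We therefore use all $q+1$ gaps at once.

Let $\mathcal T$ be the poset of non-empty subsets of $\{0,\dots,q\}$. For $T\in\mathcal T$, let $I^T$ be the linear order obtained from $I_0\star\dots\star I_{q+1}$ by inserting a new point $z_t$ between $I_t$ and $I_{t+1}$, for each $t\in T$.

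Consider the category of elements of the presheaf
$$(I_0,\dots,I_{q+1},T)\mapsto\mathrm{Map}(I^T,\mathcal D)$$
on $\mathbf\Delta^{q+2}\times\mathcal T$. Let $\widetilde{\mathcal L}$ be its full subcategory on the chains $\tilde x$ such that the restriction $x$ to the windows lies in $\mathcal L_e$, and each $\tilde x(z_t)$ is equivalent to $e$.

*The projection to $\mathcal L_e$ has highly connected fibres.* The functor $\widetilde{\mathcal L}\to\mathcal L_e\times\mathcal T$ is a right fibration. The windows are non-empty, so no two inserted points are adjacent. By the Segal condition, the fibre over $(x,T)$ is therefore $\prod_{t\in T}Z_t(x)$.

Consequently $\widetilde{\mathcal L}\to\mathcal L_e$ is a cartesian fibration, and its fibre over $x$ has classifying space
$$\operatorname*{colim}_{T\in\mathcal T^{\rm op}}\ \prod_{t\in T}Z_t(x)=Z_0(x)*\dots*Z_q(x).$$
A join of $q+1$ non-empty spaces is $(q-1)$-connected. Since the fibres of $E$ are $(q-1)$-truncated, the spaces of sections of $E$ over $|\mathcal L_e|$ and over $|\widetilde{\mathcal L}|$ are equivalent.

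*The map $|\widetilde{\mathcal L}|\to X$ factors through $\mathcal D^\simeq$.* Let $\tilde x$ be an object of $\widetilde{\mathcal L}$, and let $t<t'$ be in $T$. Identify $\tilde x(z_t)$ and $\tilde x(z_{t'})$ with $e$, and let $f:e\to e$ be the arrow between them in $h\mathcal D$.

By condition 2, we have $1_e=vfu$ for some endomorphisms $u$ and $v$ of $e$. By 4.1(ii), $u$ and $v$ are invertible, and so is $f$. Thus the restriction $\tilde x|_T$ to the inserted points is a chain of equivalences.

The inclusions of the windows and of the inserted points into $I^T$ give natural transformations
$$x\longrightarrow\tilde x\longleftarrow\tilde x|_T$$
of functors $\widetilde{\mathcal L}\to\mathcal J$. They provide the factorization.

By hypothesis, $E$ has a section over $\mathcal D^\simeq$. So it has one over $|\widetilde{\mathcal L}|$, and hence over $|\mathcal L_e|$. ∎

**6.4.** Put $r=3q+3$, and choose $m$ for this $r$ as in 4.1(iii). Let $\sigma=(\sigma_0<\dots<\sigma_r)$ be a sequence in $\{1,\dots,m\}$, and let $e$ be an object of $\mathcal D$.

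Let $\mathcal U_{\sigma,e}\subset\mathcal J_m$ be the full subcategory of chains $x$ for which there exist points $a_i\in I_{\sigma_i}$ such that
$$x(a_0)\to\dots\to x(a_r)$$
has rank $e$ in $h\mathcal D$.

By 4.1(i), there are finitely many such subcategories. Choosing one point in each window and applying 4.1(iii), we see that every object of $\mathcal J_m$ lies in one of them.

If $x\to x'$ is a morphism and $x$ lies in $\mathcal U_{\sigma,e}$, then so does $x'$. Hence a simplex of the quasi-category $\mathcal J_m$ lies in $\mathcal U_{\sigma,e}$ as soon as its first vertex does. The $\mathcal U_{\sigma,e}$ thus form a finite cover of $|\mathcal J_m|\simeq X$.

Now delete all windows except those numbered $\sigma_0,\sigma_3,\dots,\sigma_{3q+3}$. We claim that this sends $\mathcal U_{\sigma,e}$ into $\mathcal L_e$.

- The arrow across the $t$-th gap has $x(a_{3t+1})\to x(a_{3t+2})$ as a factor, so it factors through $e$. This is condition 1.
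- The arrow $x(a_0)\to x(a_r)$ has $x(\max I_{\sigma_0})\to x(\min I_{\sigma_r})$ as a factor, so $1_e$ factors through the latter. This is condition 2.

By 6.1, the map $|\mathcal U_{\sigma,e}|\to X$ therefore factors through $|\mathcal L_e|$. By Lemma 6.3, $E$ has a section over each $|\mathcal U_{\sigma,e}|$. This proves Theorem 4.3, and with it the results of Sections 4 and 5. ∎
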